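\documentclass[aps,prd,a4paper,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{Nonlinear Dynamics and Instability of the Spinning Aether}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kohler's theory of gravity with a spinning aether is studied beyond the
linear approximation, in which its waves are those of Einstein-aether
theory with shifted couplings. This equivalence is shown to be exact
when a conserved spin density vanishes. For arbitrary spin density, the
Cauchy problem is locally well posed whenever the three squared wave
speeds are positive and finite. For all these couplings, however,
Minkowski space is nonlinearly unstable. We construct smooth,
asymptotically flat vacuum data, arbitrarily close to Minkowski data,
for which the expansion of the aether diverges after a finite proper
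time. For a spin density of size $\epsilon$ this time is
$\tau_*/\epsilon+O(1)$, with an explicit constant $\tau_*$. The slow
motion of the aether follows the two-component Hunter-Saxton system,
and the error is controlled up to the singularity.
\end{abstract}
\maketitle

\section{Introduction}

In Einstein-aether theory a unit timelike vector field singles out a
state of rest at each point of space-time~\cite{jm01}.
Kohler~\cite{kohler} has proposed to give this aether a classical spin.
The vector field is completed to a tetrad, and the angular velocity of
the spatial triad enters the action. The main result of~\cite{kohler}
is that weak fields of nonzero frequency obey the linearized equations
of Einstein-aether theory with two shifted couplings, so that the five
wave modes of~\cite{jm04} are recovered. The static part of the fields
was set aside there, and the behavior of nonlinear solutions was left
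open.

We show that the equivalence extends to the full field equations in an
invariant sector, and that outside this sector the linear theory fails
at late times however weak the field is. The spin density, which is
static in linear order, drives a slow motion of the aether that can end
in a singularity. Our main result is that this happens for arbitrarily
small data and for \emph{every} choice of couplings for which the wave
speeds of~\cite{kohler} are real, finite and nonzero.

We are not aware of earlier nonlinear results for the spinning aether.
For Einstein-aether theory, a strongly hyperbolic formulation was given
by Sarbach, Barausse and Preciado-L\'opez~\cite{sarbach} under
conditions on the couplings. Our treatment of the Cauchy problem uses
instead the modified harmonic gauge and the counting of polarizations
of Kov\'acs and Reall~\cite{kovacs}. Caustics of a spinless aether are
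known for Maxwell-like kinetic terms, which do not depend on the
expansion~\cite{jm01,contaldi}. Numerical collapse of matter at large
couplings has produced steep gradients that may signal naked
singularities~\cite{gej,albertini}. The limiting equations found below
are the two-component Hunter-Saxton system, whose explicit solution and
breakdown are known from work of Wunsch and
Lenells~\cite{wunsch,lenells,lw}. We borrow from that work the idea of
factorizing the Jacobian of the flow. What has to be shown here is that
this system governs the gravitating aether, and that its singularities
survive in the exact theory.

Section II introduces the action and the spin density. Section III
treats the field equations, the spinless sector and the Cauchy problem.
The instability theorem is stated in Section IV and proved in Section
V. Longer derivations are given in the appendices.

The signature is $(-,+,+,+)$ and the speed of light is one. Bold
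letters denote vectors orthogonal to the aether velocity. All fields
are smooth, and there is no matter.

\section{Action Functional}

Let $e_a$ be an orthonormal tetrad with $u=e_0$. The expansion, shear,
vorticity vector and acceleration of $u$ are $\theta$,
$\sigma_{\mu\nu}$, $\bm\omega$ and $\bm a$. The spin rotation
$\bm\kappa$ is defined by $D_F\bm e_i=\bm\kappa\times\bm e_i$, where
$D_F$ is the Fermi derivative along $u$. In our signature the action
of~\cite{kohler} is $S=(16\pi G)^{-1}\int\sqrt{-g}\,{\cal L}\,d^4x$
with
\begin{equation}\label{action}
{\cal L}={}^{(4)}\!R-\tfrac13c_\theta\theta^2
-c_\sigma\sigma_{\mu\nu}\sigma^{\mu\nu}-2c_\omega\bm\omega^2
+2c_a\bm a^2-2c_\kappa\bm\kappa^2
-4c_{\omega\kappa}\bm\omega\cdot\bm\kappa
-4c_{\kappa a}\bm\kappa\cdot\bm a .
\end{equation}
Orientation conventions affect only the signs of $c_{\omega\kappa}$ and
$c_{\kappa a}$, which are arbitrary in what follows. We take
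$c_\kappa\neq0$, as in the weak field analysis of~\cite{kohler}, and
define the spin density
\begin{equation}\label{spin}
\bm s=\frac{\partial{\cal L}}{\partial\bm\kappa}=I\bm\Omega,\qquad
I=-4c_\kappa,\qquad
\bm\Omega=\bm\kappa+\frac{c_{\omega\kappa}}{c_\kappa}\bm\omega
+\gamma\bm a,\qquad \gamma=\frac{c_{\kappa a}}{c_\kappa}.
\end{equation}
Since $\bm\omega\cdot\bm a$ is a divergence, completing the square
gives the equivalent Lagrangians
\begin{equation}\label{square}
{\cal L}_{\rm ae}+\frac I2\bm\Omega^2
\qquad\text{and}\qquad
{\cal L}_{\rm ae}+\bm s\cdot\bm\Omega-\frac{\bm s^2}{2I},
\end{equation}
where $\bm s$ is varied independently in the second form. Here
${\cal L}_{\rm ae}$ is the Einstein-aether Lagrangian. It consists of
the first five terms of \eqref{action}, with $c_\omega$ and $c_a$
replaced by
\begin{equation}\label{shift}
\bar c_\omega=c_\omega-c_{\omega\kappa}^2/c_\kappa,\qquad
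\bar c_a=c_a+c_{\kappa a}^2/c_\kappa .
\end{equation}
We will use the abbreviations
\begin{gather}
p=1-c_\sigma,\qquad c=\tfrac13(c_\theta+2c_\sigma),\qquad
m=2+c_\theta=2p+3c,\qquad \alpha=2\bar c_a,\qquad \beta=2-\alpha,\\
\nu=\frac1{2I}-\frac{\gamma^2}{4\beta}
=-\frac{1-c_a}{8c_\kappa(1-\bar c_a)} .
\end{gather}
The linear waves comprise two modes of spin 2, two of spin 1 and one of
spin 0, with squared speeds~\cite{jm04,kohler}
\begin{equation}\label{speeds}
v_2^2=\frac1p,\qquad
v_1^2=\frac1{2\alpha}\Big(\bar c_\omega+\frac{c_\sigma}{p}\Big),\qquad
v_0^2=\frac{c\beta}{\alpha pm}.
\end{equation}
We call the couplings \emph{admissible} if $c_\kappa$, $p$, $m$ and
$\alpha$ are nonzero and the three numbers \eqref{speeds} are positive.
Then $c$ and $\beta$ are nonzero as well. Admissibility is our only
assumption on the couplings.

\section{Field Equations}

\subsection{Spin transport and the Cauchy problem}

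An infinitesimal rotation $\delta\bm e_i=\bm\xi\times\bm e_i$ leaves
$g$ and $u$ fixed and gives
$\delta\bm\kappa=D_F\bm\xi+\bm\xi\times\bm\kappa$. The corresponding
field equation is $D_F\bm s+\theta\bm s=\bm\kappa\times\bm s$, which is
equation $[A_{ij}]$ of~\cite{kohler}. For the triad components
$s_i=\bm s\cdot\bm e_i$ it becomes the conservation law
\begin{equation}\label{conservation}
\nabla_\mu(s_iu^\mu)=0 .
\end{equation}

\begin{theorem}\label{thm1}
Suppose that each aether world line crosses a hypersurface $\Sigma$
once. If a solution has $\bm s=0$ on $\Sigma$, then $\bm s=0$
everywhere, and $(g,u)$ solves the full Einstein-aether equations with
the couplings \eqref{shift}. Conversely, such an Einstein-aether
solution and any triad on $\Sigma$ determine a solution of
\eqref{action} with $\bm s=0$.
\end{theorem}

Indeed, \eqref{conservation} is a linear homogeneous equation along
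each world line, and the first variation of $\bm\Omega^2$ vanishes
where $\bm\Omega=0$. For the converse, one transports the triad along
$u$ by solving $\bm\Omega=0$. Thus the linear relation between
$\bm\kappa$, $\bm\omega$ and $\bm a$ found in~\cite{kohler} holds in
arbitrarily strong fields if it holds initially.

For general spin density, put
$g_v^{\mu\nu}=g^{\mu\nu}+(1-v^{-2})u^\mu u^\nu$, whose cone corresponds
to the speed $v$, and let $v_*=\max(1,v_0,v_1,v_2)$. Initial data on a
hypersurface $x^0=0$ consist of the tetrad and its first derivatives.
They are subject to the four constraints $\delta S/\delta e^a{}_0=0$,
which by diffeomorphism invariance contain no second time derivatives.

\begin{theorem}\label{thm2}
For admissible couplings the field equations have a strongly hyperbolic
reduction. Data that satisfy the constraints on a hypersurface
spacelike for $g_{v_*}$ have a local development, unique up to
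diffeomorphisms, and signals propagate within the cone of $g_{v_*}$.
No symmetry and no smallness of $\bm s$ are required.
\end{theorem}

The proof is given in Appendix B.

\subsection{Spherical symmetry}

Consider the fields
\begin{equation}
g=-N^2dt^2+B^2dr^2+R^2g_{S^2},\qquad u=N^{-1}\partial_t .
\end{equation}
The triad is obtained from the Cartesian one by rescaling its radial
and tangential parts so that it is orthonormal, and then rotating it
about the radial direction by an angle $\zeta(t,r)$. We write
$\dot f=N^{-1}\partial_tf$ and $f'=B^{-1}\partial_rf$, and set
\begin{equation}
k=\frac{\dot B}{B},\qquad h=\frac{\dot R}{R},\qquad a=\frac{N'}{N},
\qquad w=\frac{R'}{R}=\frac1R+q,\qquad J=BR^2 .
\end{equation}
Here $J$ is the volume element carried by the aether, and
$\theta=\dot J/J=k+2h$. The vorticity vanishes. The vectors $\bm\kappa$
and $\bm s$ are radial, with components $\dot\zeta$ and $s$, and
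Equations \eqref{spin} and \eqref{conservation} read
\begin{equation}\label{spinsph}
\dot\zeta=s/I-\gamma a,\qquad \dot s+\theta s=0 .
\end{equation}
To write the remaining equations we define
\begin{gather}
\chi=\frac{\gamma s}{2\beta},\qquad \tilde a=a-\chi,\qquad
\tilde q=q+\chi,\qquad b=\tilde a+\tilde q,\qquad
y=4\tilde q+2\alpha\tilde a=4b-2\beta\tilde a,\label{defs}\\
T=-c\theta^2-2ph(2k+h),\qquad \rho=T+\nu s^2,\qquad
\ell_k=-2c\theta-4ph,\qquad \ell_h=-4c\theta-4p(k+h).
\end{gather}
The last two quantities satisfy
\begin{equation}\label{ells}
\ell_k+\ell_h=-2m\theta,\qquad
2\ell_k-\ell_h=4p(k-h)=3\ell_k+2m\theta .
\end{equation}
As shown in Appendix A, the full field equations are \eqref{spinsph}
and the vanishing of
\begin{align}
{\cal H}&=-y'-(2w+\chi)y-\rho+2\tilde q^2-\alpha\tilde a^2,\label{H}\\
{\cal M}&=\ell_k'+4pw(k-h)-s\zeta',\\
{\cal B}&=-\dot\ell_k-\theta\ell_k+\rho-4b/R-2b^2+\beta\tilde a^2,
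\label{B}\\
{\cal R}&=-\dot\ell_h-\theta\ell_h+2\rho-4b'-4wb
-2\beta\tilde a(\tilde a+2\chi),\label{R}\\
{\cal A}&=\dot y+2hy-4hb .\label{A}
\end{align}
The constraints on $t=0$ are ${\cal H}={\cal M}=0$. Whenever
\eqref{spinsph} holds, there are the identities
\begin{align}
\dot{\cal H}+\theta{\cal H}+{\cal A}'+2(a+w){\cal A}
&=k{\cal B}+h{\cal R},\label{id1}\\
\dot{\cal M}+2(k+h){\cal M}+{\cal B}'+(a+2w){\cal B}
&=a{\cal H}+w{\cal R}.\label{id2}
\end{align}
If $s$ has compact support, the far field is one of Einstein-aether
theory. Its total energy~\cite{eling,foster} is
\begin{equation}\label{energy}
E=M_{\rm ADM}-\frac{\alpha}{2G}\lim_{R\to\infty}R^2a
=-\frac1{4G}\lim_{R\to\infty}R^2y .
\end{equation}

\section{Weak Fields at Late Times}

Let $s_0(r)$ and $\zeta_0(r)$ be smooth functions with compact support
in $1<r<2$ and with $\int s_0\,\partial_r\zeta_0\,dr=0$. Define
\begin{equation}\label{j}
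\theta_0(r)=-\frac1{2c}\int_0^r s_0\,\partial_r\zeta_0\,dr,\qquad
j(\tau,r)=\Big(1+\frac{\theta_0\tau}{2}\Big)^2
-\frac{\nu}{4c}\,s_0^2\tau^2 .
\end{equation}

\begin{theorem}\label{thm3}
Let the couplings be admissible. Suppose that $j$ has a zero with
$\tau>0$, and let $\tau_*$ be the smallest such $\tau$. For all small
$\epsilon>0$ there are smooth, spherically symmetric solutions of the
constraints on $\mathbb R^3$, trivial for $r\le1$, with $R=r$,
$s=\epsilon s_0$ and $\zeta=\zeta_0$, which have the following
properties as $\epsilon\to0$.

(a) The energy is $O(\epsilon)$. The data have $B=(1+rq)^{-1}$, and for
each $l\ge0$, uniformly in $r\ge1$,
\begin{equation}\label{small}
(r\partial_r)^l(k,h,a,q)=O\Big(\frac{\epsilon}{r(1+\epsilon r)}\Big).
\end{equation}

(b) Their development contains the region $r\le1/\epsilon$,
$0\le t<t_\epsilon$, where $t_\epsilon=\tau_*/\epsilon+O(1)$. Uniformly
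in this region,
\begin{equation}\label{approx}
N=1+O(\epsilon),\qquad
\frac{J(t,r)}{J(0,r)}=j(\epsilon t,r)+O(\epsilon).
\end{equation}

(c) On some aether world line with $1<r<2$, one has $J\to0$ and
$\theta\to-\infty$ as $t\to t_\epsilon$.
\end{theorem}

The world line in (c) has proper length $\tau_*/\epsilon+O(1)$. Since
$\theta$ is a scalar, the tetrad has no $C^1$ extension to its end
point.

\begin{corollary}
For all admissible couplings, Minkowski space with its Cartesian tetrad
is nonlinearly unstable. Every neighborhood of its initial data
contains data for which $\theta$ diverges in finite proper time. The
neighborhoods may be defined by any $C^l$ norm with weight
$(1+r)^{\delta+i}$ for the $i$-th derivatives of the triad and
$(1+r)^{1+\delta+i}$ for those of the kinematic quantities, where
$0<\delta<1$.
\end{corollary}

To prove this, note that by \eqref{small} the distance from Minkowski
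data is $O(\epsilon^{1-\delta})+O(\|\zeta_0\|_{C^l})$. If $\nu/c>0$, we
take $\zeta_0=0$ and any $s_0\not\equiv0$. The time of breakdown is
then
\begin{equation}
t_\epsilon=\frac{2\sqrt{c/\nu}}{\epsilon\max|s_0|}+O(1).
\end{equation}
If $\nu/c\le0$, we take $s_0$ and $\zeta_0$ even about $r=3/2$, with
$s_0(3/2)=0$ and $c^{-1}\int_1^{3/2}s_0\,\partial_r\zeta_0\,dr>0$. The
integral over $(1,2)$ vanishes by symmetry. Moreover
$\theta_0(3/2)<0$, so $j(\tau,3/2)$ has a positive zero. These
properties survive multiplication of $\zeta_0$ by a positive constant.
We first choose this constant small, and then $\epsilon$.

Formula \eqref{j} has a simple meaning. Put $x=\int_0^rj\,r^2dr$, which
is $R^3/3$ to leading order, and regard ${\sf u}=\partial_\tau x$ and
${\sf s}=s_0/j$ as functions of $\tau$ and $x$. They satisfy the
two-component Hunter-Saxton system~\cite{wunsch,lenells,lw}
\begin{equation}
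{\sf u}_{x\tau}+{\sf u}{\sf u}_{xx}+\tfrac12{\sf u}_x^2
+\frac{\nu}{2c}{\sf s}^2=0,\qquad {\sf s}_\tau+({\sf u}{\sf s})_x=0 .
\end{equation}
The force exerted by the spin is quadratic, which is why it is absent
from the linear theory.

The energy provides no protection against such motions. Let $c>0$, and
consider data with $R=r$, $h=b=0$, $k=\epsilon k_0$ and
$s=\epsilon s_0$, where $s_0\neq0$ on the support of $k_0$. The
constraint ${\cal M}=0$ merely determines $\zeta'$ where $s\neq0$, and
$\zeta$ can be returned to zero farther out. The other constraint is
$\partial_r(r^2y)=r^2B\,(ck^2-\nu s^2-\chi y+y^2/4\beta)$. For small
$\epsilon$ it has a global regular solution, with
\begin{equation}
E=\frac{\epsilon^2}{4G}\int(\nu s_0^2-ck_0^2)\,r^2dr+O(\epsilon^3).
\end{equation}
This is negative if $s_0$ is small compared with $k_0$. Constant
rescalings of the metric then show that $E$ is unbounded below.

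\section{Construction of the Solutions}

Two difficulties arise in the proof of Theorem~\ref{thm3}. The solution
has to be followed for about $1/\epsilon$ light crossing times, and it
has to be followed until $J$ vanishes. We meet the first by the
classical device of exchanging time and space: the interior is taken to
be flat, and the equations are integrated outward in $r$. We meet the
second by using variables in which the equations remain regular at
$J=0$.

\subsection{A regular system}

The unknowns are five functions $(\Theta,\tilde q,y,\phi,z)$ of $t$ and
$r$. The function $\Theta$ will be the regular part of the expansion.
We obtain $\tilde a$ and $b$ from \eqref{defs} and put
\begin{equation}
N=e^\phi,\qquad h=-\frac{z+2c\Theta}{4p},\qquad
\Pi=c\Theta^2+6ph^2+\beta\tilde a^2-2b^2 .
\end{equation}
At each $r$ we solve the linear ordinary differential equations
\begin{equation}\label{psi}
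\dot R=hR,\qquad \dot\psi_\pm=\tfrac12\Theta\psi_\pm+\xi_\pm,\qquad
\dot\xi_\pm=-\tfrac12\Theta\xi_\pm-\frac{\Pi}{4c}\psi_\pm ,
\end{equation}
with $R=r$, $\psi_\pm=1$ and
$\xi_\pm=\frac\epsilon2(\theta_0\pm\mu_0)$ at $t=0$. Here
$\mu_0=\sqrt{\nu/c}\,s_0$. If $\mu_0$ is imaginary, the two solutions
are complex conjugate. We then define the real quantities $J$,
$\vartheta$, $W$ and $s$ by
\begin{equation}\label{densities}
J=J_0\psi_+\psi_-,\qquad
J\vartheta=J_0(\xi_+\psi_-+\xi_-\psi_+),\qquad
JW=-4cJ_0\xi_+\xi_-,\qquad Js=\epsilon J_0s_0,
\end{equation}
where $J_0=r^2/(1+rq_0)$ and
$q_0=\tilde q|_{t=0}-\epsilon\gamma s_0/2\beta$. Finally we put
$B=J/R^2$, $\theta=\Theta+\vartheta$, $k=\theta-2h$,
$a=\tilde a+\chi$, $q=\tilde q-\chi$ and $w=1/R+q$.

The Wronskian $\xi_+\psi_--\xi_-\psi_+=\epsilon\mu_0$ is constant in
time. Together with \eqref{psi}, this gives, where $J\neq0$,
\begin{equation}\label{rel1}
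\dot J=\theta J,\qquad \dot s+\theta s=0,\qquad
W=\nu s^2-c\vartheta^2,\qquad
2c(\dot\vartheta+\theta\vartheta)=-W-\Pi .
\end{equation}
It follows that
\begin{equation}\label{rel2}
\ell_k=z-2c\vartheta,\qquad \rho=W+\theta z+c\Theta^2+6ph^2 .
\end{equation}
We need one more time integral,
\begin{equation}\label{X}
X=-4p\big[Bq(k-h)\big]_{t=0}
+\int_0^t\frac{NB}{R}\big[4bq-2ay-12ph(k-h)\big]dt .
\end{equation}
The radial equations that we impose are
\begin{align}
\partial_rz&=X-4pB(k-h)/R,\label{S1}\\
2c\,\partial_r\Theta&=-X-4pB\big[\dot{\tilde q}+k\tilde q
+h(\chi-\tilde a)\big],\label{S2}\\
4\,\partial_rb&=B\Big[2m\dot\Theta-\frac{8b}{R}-4qb+2m\theta\Theta
-\frac mc(W+\Pi)+3\rho-2b^2-\beta\tilde a(\tilde a+4\chi)\Big],
\label{S3}\\
\partial_ry&=-B\Big[\frac{2y}{R}+(2q+\chi)y+\rho-2\tilde q^2
+\alpha\tilde a^2\Big],\label{S4}\\
\partial_r\phi&=Ba,\label{S5}
\end{align}
with all five unknowns zero at $r=1$. The equation for $\tilde q$
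follows from $2\beta\tilde q=y-2\alpha b$, and $\rho$ is understood as
in \eqref{rel2}.

The essential property of \eqref{X}--\eqref{S5} is that $\vartheta$,
$W$ and $s$ occur only linearly, and always multiplied by $B$. By
\eqref{densities} these products are regular. Hence the system involves
no division by $J$, and it remains meaningful when $J$ passes through
zero.

\subsection{Solution for small $\epsilon$}

We introduce $\tau=\epsilon t$, $\lambda=\epsilon r$ and
$U=(\Theta/\epsilon,\tilde q/\epsilon,y/\epsilon,\phi,z/\epsilon)$. The
auxiliary quantities are rescaled to $R/r$, $\xi_\pm/\epsilon$ and
$rX/\epsilon$. After multiplication by $r$ the system takes the form
\begin{equation}\label{system}
r\partial_rU=\lambda\frac BN A\,\partial_\tau U+F(r,\lambda,U).
\end{equation}
The constant matrix $A$ has only two nonzero entries,
$A_{12}=-2p/c$ and $A_{21}=-\alpha m/2\beta$. Their product is
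$v_0^{-2}>0$. The operator $F$ contains integrals in $\tau$ and values
at $\tau=0$, but no derivatives. It is smooth in $\lambda$, including
at $\lambda=0$. For $r\ge2$ it does not depend explicitly on $r$, and
it vanishes at $U=0$.

The equation with $\lambda=0$ can be solved explicitly. Define
\begin{equation}\label{limit}
\bar R^3=3\int_0^rj\,r^2dr,\qquad
\bar h=\partial_\tau\ln\bar R,\qquad
\bar\Theta=\frac{3p}{c}\int_0^\tau\bar h^2d\tau,\qquad
\bar U=(\bar\Theta,0,0,0,-4p\bar h-2c\bar\Theta).
\end{equation}
We check this in the rescaled variables, omitting the powers of
$\epsilon$. For $U=\bar U$ we have $N=1$, $b=0$, $h=\bar h$ and
$R=\bar R$. Equation \eqref{psi} gives
$\partial_\tau^2\psi_\pm=(\frac12\partial_\tau\Theta+\frac14\Theta^2
-\Pi/4c)\psi_\pm=0$, so that
\begin{equation}\label{psibar}
\bar\psi_\pm=1+\tfrac12(\theta_0\pm\mu_0)\tau,\qquad
\bar\psi_+\bar\psi_-=j,\qquad B=r^2j/\bar R^2=\partial_r\bar R .
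\end{equation}
Thus $B(k-h)/R=\partial_\tau(B/R)=\partial_r\bar h$. The first term of
\eqref{X} carries a factor $\lambda$ and drops out, so
$X=-2c\,\partial_r\bar\Theta$. This verifies \eqref{S1} and \eqref{S2}
at $\lambda=0$. The other three equations hold because $b=y=\phi=0$.

For $0\le\tau\le\tau_*$ and $r\ge1$ we have $\bar R\ge1$. Also,
$\bar R^3-r^3$ is a quadratic polynomial in $\tau$ whose coefficients
are constant for $r\ge2$. We can therefore choose
$\tau_1\in(\tau_*,\tau_*+1)$ and a compact interval ${\cal I}$, with
$[0,\tau_1]$ in its interior, on which $\bar R\ge1/2$ for all $r\ge1$.
On ${\cal I}$, the function $\bar U$ and all its $\tau$-derivatives are
$O(r^{-3})$.

To avoid boundary conditions, we multiply $A$ by a smooth function
$\eta(\tau)$ that equals one near $[0,\tau_1]$ and vanishes near the
ends of ${\cal I}$. This does not change the equations near
$[0,\tau_1]$. Fix $L=2+2v_*(\tau_*+1)$. We prove in Appendix C that for
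small $\epsilon$ the modified system has a smooth solution on
${\cal I}\times[1,L/\epsilon]$. It vanishes near $r=1$, and for all $n$
and $l$ it satisfies, uniformly in $r$,
\begin{equation}\label{estimate}
\|U-\bar U\|_{H^n({\cal I})}=O(\epsilon),\qquad
\|(r\partial_r)^lU\|_{H^n({\cal I})}=O(r^{-3}+\epsilon).
\end{equation}
We extend it by Minkowski space to $r\le1$.

\subsection{The singularity}

By \eqref{estimate} and \eqref{psi}, $N=1+O(\epsilon)$ and
$\psi_\pm=\bar\psi_\pm+O(\epsilon)$ uniformly. This proves
\eqref{approx}.

At a radius where $\mu_0$ is not real, $\psi_+$ and $\psi_-$ are
complex conjugate and their Wronskian is nonzero. Hence $J$ has no zero
there, and neither has $j$. At every other radius $\psi_\pm$ are real.
At these radii the smallest slope of the linear functions
$\bar\psi_\pm$ is attained and equals $-1/\tau_*$, by the definition of
$\tau_*$. So all real $\psi_\pm$ are at least
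$1-\tau/\tau_*-O(\epsilon)$, and one of them is at most
$1-\tau/\tau_*+O(\epsilon)$. It follows that $J$ has a first zero, at a
time $t_\epsilon$ with $\epsilon t_\epsilon=\tau_*+O(\epsilon)$. This
zero lies in $1<r<2$, since $j=1$ elsewhere.

A zero of $\psi_\pm$ is simple, because $(\psi_\pm,\xi_\pm)$ is a
nonzero solution of a linear system. On the world line of the first
zero we therefore have
\begin{equation}
\theta=\frac{\dot\psi_+}{\psi_+}+\frac{\dot\psi_-}{\psi_-}
\longrightarrow-\infty\qquad(t\to t_\epsilon).
\end{equation}

\subsection{Verification of the field equations}

For $0\le t<t_\epsilon$ we have $B>0$. We define $\zeta$ by the first
equation of \eqref{spinsph}, with initial value $\zeta_0$. The second
equation is part of \eqref{rel1}. By construction $k=\dot B/B$,
$h=\dot R/R$ and $a=N'/N$. The sum of \eqref{S1} and \eqref{S2},
together with $\dot\chi=-\theta\chi$, gives
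\begin{equation}
h'=\frac{k-h}{R}+\dot{\tilde q}+k\tilde q+h(\chi-\tilde a)
=\dot w+kw-ah .
\end{equation}
This says that $\partial_t(\partial_r\ln R-Bw)=0$. The bracket vanishes
at $t=0$ by the choice of $J_0$, so $w=R'/R$. All symbols now have the
meaning they had in Section III.

Equation \eqref{S4} is ${\cal H}=0$. By \eqref{ells} and \eqref{rel1},
Equation \eqref{S3} is ${\cal B}+{\cal R}=0$. Inserting \eqref{rel1}
and \eqref{rel2} into \eqref{B} gives
\begin{equation}
{\cal B}=-\dot z-4b/R .
\end{equation}
Write $d=k-h$, so that $\theta=d+3h$. From \eqref{X} and \eqref{S1} we
obtain
\begin{equation}\label{dB}
-\partial_r(N{\cal B})=\frac{NB}{R}\big[4bq-2ay-4p(\dot d+\theta d)
+4b'+4(a-w)b\big].
\end{equation}
On the other hand, \eqref{ells}, \eqref{B} and \eqref{R} give
\begin{equation}
2{\cal B}-{\cal R}=-4p(\dot d+\theta d)+4b'+4wb-\frac{8b}{R}-4b^2
+4\beta\tilde aa .
\end{equation}
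Since $2\beta\tilde a=4b-y$, the bracket in \eqref{dB} differs from
this expression by $4b(b-a-q)=0$. Hence
$\partial_r(N{\cal B})=-3(B/R)N{\cal B}$. As ${\cal B}$ vanishes at
$r=1$, we conclude that ${\cal B}={\cal R}=0$.

The identity \eqref{id1} is now a homogeneous radial equation for
${\cal A}$, which also vanishes at $r=1$. So ${\cal A}=0$. The identity
\eqref{id2} is a homogeneous equation in time for ${\cal M}$. At $t=0$
we have $\vartheta=\epsilon\theta_0$, and therefore
\begin{equation}
B{\cal M}=X+4pBq(k-h)
-\epsilon\,(2c\,\partial_r\theta_0+s_0\,\partial_r\zeta_0)=0
\end{equation}
by \eqref{X} and \eqref{j}. Thus ${\cal M}=0$, and all field equations
hold.

\subsection{Completion of the initial data}

So far the data are defined for $r\le L/\epsilon$, where
\eqref{estimate} implies \eqref{small}. For $r\ge2$ we have $s=0$ and
$Bw=1/r$, so the constraints read
\begin{equation}\label{outer}
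\partial_r(r^3\ell_k)=-2mr^2\theta,\qquad
\partial_r(r^2y)=r^2B\,(2q^2-\alpha a^2-T).
\end{equation}
The functions $\theta$ and $b$ can be chosen freely. Together with
$\ell_k$ and $y$ they determine $k$, $h$, $a$ and $q$ linearly.

Put $r_1=(L-1)/\epsilon$ and $Y=r^2y$. By \eqref{estimate},
$Y(2)=O(\epsilon^2)$, and $\partial_rY=O(\epsilon^2)$ on $[2,r_1]$.
Hence $Y(r_1)=O(\epsilon)$. We multiply $\theta$ and $b$ by a fixed
smooth function of $\lambda$ that equals one up to slightly beyond
$L-1$ and vanishes from slightly before $L$ onward. We then integrate
\eqref{outer} outward from $r_1$.

For $r\ge r_1$ the functions $\theta$, $b$ and $\ell_k$ are
$O(r^{-2})$, uniformly in $\epsilon$. As long as $|Y|\le1$, we
therefore have $B=1+O(\epsilon)$ and $|\partial_rY|\le C/r^2$. It
follows that $Y$ exists for all $r$, is $O(\epsilon)$, and has a limit
at infinity. So $E=O(\epsilon)$ by \eqref{energy}, and differentiation
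of \eqref{outer} gives \eqref{small} for all $r$.

The data are unchanged for $r\le r_1$. Consider the region
$0\le t<t_\epsilon$, $r\le r_1-2v_*t$. By the choice of $L$, its outer
boundary lies in $r\ge1/\epsilon$, where $N/B=1+O(\epsilon)$. This
boundary is therefore spacelike for $g_{v_*}$, as are the slices of
constant $t$. By Theorem~\ref{thm2}, our solution in this region is
part of the development of the completed data. This finishes the proof
of Theorem~\ref{thm3}.

\section{Conclusions}

We have obtained three results on the nonlinear spinning aether.

(1) The solutions with zero spin density form an invariant sector, in
which the equivalence with Einstein-aether theory is exact.

(2) For all admissible couplings and any spin density, the theory has a
locally well posed Cauchy problem.

(3) For the same couplings Minkowski space is nonlinearly unstable.
Arbitrarily weak spherical data lead to a caustic of the aether, after
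a time inversely proportional to the spin density. Real wave speeds,
and positive wave energies in addition, are thus not sufficient for
stability.

The singularity does not require strong gravity. If $c_{\kappa a}=0$,
then $q=\tilde q$, and \eqref{estimate} gives
$g^{\mu\nu}\partial_\mu R\,\partial_\nu R=R^2(w^2-h^2)=1+O(\epsilon)$.
So no sphere of symmetry in the constructed region is trapped.

Our solutions are special in that their interior is exactly flat, which
fixes the weak radiation contained in the data. We have not shown that
the singularity persists for an open set of data, or without spherical
symmetry. Nor does our result decide the stability of the spinless
sector. A viable theory might be confined to that sector. Whether this
is possible when spinning matter acts as a source in
\eqref{conservation} remains to be studied.

\appendix

\section{Spherically symmetric field equations}

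The action is invariant under $SO(3)$ acting simultaneously on space
and on the triad index. Averaging a variation over this compact group
shows that an invariant tetrad is a solution if the action is
stationary under invariant variations~\cite{palais}. An invariant
tetrad is described by $R$, $\zeta$ and two vector fields $u$ and $e_r$
in the $(t,r)$ plane. These define the dot and the prime, and
$[u,e_r]=au-ke_r$.

The slices orthogonal to $u$ have principal curvatures $k,h,h$ and
scalar curvature $2/R^2-6w^2-4w'$. Using the Gauss-Codazzi
decomposition, and dropping divergences such as $w'+(a+2w)w$, the
second Lagrangian in \eqref{square} becomes
\begin{equation}
\ell=T+\frac2{R^2}+2w^2+4aw+\alpha a^2+s(\dot\zeta+\gamma a)
-\frac{s^2}{2I}.
\end{equation}
Its derivatives with respect to $k$ and $h$ are the quantities $\ell_k$
and $\ell_h$ of Section III. Those with respect to $a$ and $w$ are
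$\ell_a=4/R+y$ and $\ell_w=4/R+4b$. Varying $s$ and $\zeta$ gives
\eqref{spinsph}. Varying $\ln N$, $\ln B$ and $\ln R$ in
$\int NBR^2\ell\,dt\,dr$ gives
\begin{align}
{\cal H}&=\ell-k\ell_k-h\ell_h-s\dot\zeta-\ell_a'-(a+2w)\ell_a,
\label{A1}\\
{\cal B}&=\ell-a\ell_a-w\ell_w-\dot\ell_k-\theta\ell_k,\\
{\cal R}&=2\ell-4/R^2-\dot\ell_h-\theta\ell_h-\ell_w'-(a+2w)\ell_w .
\end{align}
Two variations remain, and both preserve the volume element. Under
$\delta u=fe_r$, the quantities $k$, $h$ and $\dot\zeta$ change by
$f'+af$, $fw$ and $f\zeta'$. Under $\delta e_r=fu$, the quantities $a$
and $w$ change by $\dot f+kf$ and $fh$. The resulting equations are the
vanishing of
\begin{equation}\label{A4}
{\cal M}=\ell_k'+2w\ell_k-w\ell_h-s\zeta',\qquad
{\cal A}=\dot\ell_a+2h\ell_a-h\ell_w .
\end{equation}
Substituting \eqref{spinsph} and \eqref{defs}, with
$\gamma s=2\beta\chi$ and $s^2/2I=\nu s^2+\beta\chi^2$, gives
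\eqref{H}--\eqref{A}.

Equations \eqref{id1} and \eqref{id2} are the Noether identities for
diffeomorphisms of the $(t,r)$ plane. They can also be checked by
differentiating \eqref{A1}--\eqref{A4}, using \eqref{spinsph}, the
commutator of $u$ and $e_r$, and its consequence $\dot w+kw=h'+ah$.

\section{Proof of Theorem~\ref{thm2}}

Let $\Phi$ denote the 13 components of the metric and of the direction
of $u$. In a chart, write the triad as a rotation $\Lambda$ of the
triad obtained from $u,\partial_1,\partial_2,\partial_3$ by
orthonormalization. Let $\Psi$ consist of three local coordinates of
$\Lambda$ and the three $s_i$. Since $\bm\Omega$ is linear in first
derivatives, the equations of the second Lagrangian \eqref{square} have
the form
\begin{equation}\label{form}
P^{\mu\nu}(\Phi)\partial_\mu\partial_\nu\Phi
=C^\mu(\Phi,\Psi)\partial_\mu\Psi+f_1(\Phi,\partial\Phi,\Psi),\qquad
u^\mu\partial_\mu\Psi=f_2(\Phi,\partial\Phi,\Psi).
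\end{equation}
The second group consists of \eqref{spin} and \eqref{conservation}. The
symbol $P(\xi)$ is that of Einstein-aether theory. It depends only on
the value of $\Phi$, so at each point it is the symbol of the theory
linearized about flat space.

Choose $\tilde v,\hat v\in(0,1)$, different from each other and from
$v_0,v_1,v_2$. Write $\tilde g=g_{\tilde v}$ and $\hat g=g_{\hat v}$.
Following~\cite{kovacs}, we replace the metric equation $E^{\mu\nu}=0$
by
\begin{equation}\label{gf}
E^{\mu\nu}+\Big(\delta^{(\mu}_\rho\hat g^{\nu)\sigma}
-\tfrac12\delta^\sigma_\rho\hat g^{\mu\nu}\Big)\partial_\sigma H^\rho=0,
\qquad H^\rho=\tilde g^{\mu\nu}\Gamma^\rho_{\mu\nu}.
\end{equation}
Let $P_{\rm gf}$ be the new symbol, and let $\Phi_Z$ be the pure gauge
polarization generated by a vector $Z$. Its metric part is
$2\xi_{(\mu}Z_{\nu)}$. Diffeomorphism invariance makes $\Phi_Z$ a left
and a right null vector of $P(\xi)$. Denoting the symbol of $H^\rho$ by
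$H^\rho[\cdot]$, we find for any polarization $\varphi$
\begin{equation}\label{symbols}
H^\rho[\Phi_Z]=\tilde g(\xi,\xi)Z^\rho,\qquad
\langle\Phi_Z,P_{\rm gf}(\xi)\varphi\rangle
=\hat g(\xi,\xi)Z_\rho H^\rho[\varphi].
\end{equation}
Thus $P_{\rm gf}$ has four right null vectors on the cone of
$\tilde g$, and four left null vectors on the cone of $\hat g$. On the
cone of $g_{v_i}$, each physical polarization can be brought to $H=0$
by adding some $\Phi_Z$, and it is then a null vector of $P_{\rm gf}$.
These vectors remain independent if speeds coincide, since they have
different helicities.

Next, $P_{\rm gf}(\xi)$ is invertible for $\xi_\mu=u_\mu$. By
\eqref{symbols}, a null vector has $H=0$ and is therefore a null vector
of $P$. For spatially constant perturbations in the gauge
$\delta g_{0\mu}=0$, the quadratic Lagrangian is
$p\,\sigma_{\mu\nu}\sigma^{\mu\nu}-\frac13m\theta^2+\alpha\bm a^2$.
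This is nondegenerate in the nine remaining velocities. So the null
vector is pure gauge, and it vanishes by \eqref{symbols}. The
determinant therefore has degree 26 in the frequency measured by the
aether. The null vectors found above account for
$2(4+4+2+2+1)=26$ roots. Hence, with a nonzero factor $C$,
\begin{equation}
\det P_{\rm gf}(\xi)=C\,\tilde g(\xi,\xi)^4\,\hat g(\xi,\xi)^4\,
g_{v_2}(\xi,\xi)^2\,g_{v_1}(\xi,\xi)^2\,g_{v_0}(\xi,\xi),
\end{equation}
and at each root the dimension of the kernel equals the multiplicity.

We now introduce $\Phi_u=u^\mu\partial_\mu\Phi$ and
$\Phi_i=\partial_i\Phi$ as unknowns. The latter are evolved by
$u^\mu\partial_\mu\Phi_i=\partial_i\Phi_u
-(\partial_iu^\mu)\partial_\mu\Phi$, with the last term expressed
through the new unknowns. This gives a quasilinear first order system
for the 71 functions $(\Phi,\Phi_u,\Phi_i,\Psi)$. It preserves the
relations $\Phi_i=\partial_i\Phi$, whose violations obey a homogeneous
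transport equation.

If $u^\mu\xi_\mu\neq0$, the null vectors of its symbol have $\Psi=0$
and correspond to those of $P_{\rm gf}$. So a hypersurface spacelike
for $g_{v_*}$ is noncharacteristic, and there are 26 eigenvectors of
this kind. If $u^\mu\xi_\mu=0$, the only conditions on a null vector
are $\Phi_u=0$ and the 13 equations of the first group in
\eqref{form}. This gives at least 45 more eigenvectors, which completes
the set. Distinct cones meet each other, and the plane
$u^\mu\xi_\mu=0$, only at $\xi=0$.

The characteristic roots are therefore real, semisimple and of constant
multiplicity. A smooth quasilinear first order system with this
property has a smooth microlocal symmetrizer. Its Cauchy problem is
locally well posed in Sobolev spaces of high order, and smooth data
give smooth solutions~\cite{taylor}. Solutions are locally unique, with
propagation bounded by the outermost characteristic
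cone~\cite{metivier}.

It remains to remove the gauge fixing. A coordinate change of second
order in $x^0$ makes $H^\rho=0$ initially. The equations for $u$ and
$\Psi$ have not been modified. When they hold, the constraints are
equivalent to $E^{0\nu}=0$, and diffeomorphism invariance gives
$\nabla_\mu E^{\mu\nu}=0$. By \eqref{gf}, the first fact yields
$\partial_0H^\rho=0$ initially. The second yields a linear homogeneous
wave equation for $H^\rho$, with principal part
$\frac12\hat g^{\mu\nu}\partial_\mu\partial_\nu$. Hence $H^\rho=0$, and
the original equations hold. Conversely, any solution can be brought
locally to this gauge by solving
$\tilde g^{\mu\nu}\nabla_\mu\nabla_\nu x^\rho=0$ for the coordinates.
This gives uniqueness up to diffeomorphisms.

\section{Derivation of Equation \eqref{estimate}}

Let $n\ge2$ and let $\|\cdot\|$ be the norm of $H^n({\cal I})$. We give
the square of the second component of $U$ the positive weight
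$A_{12}/A_{21}$, which makes $A$ symmetric.

The maps $U\mapsto B/N$ and $U\mapsto F$ are composed of products,
smooth functions, evaluation at $\tau=0$, and solution operators of
linear ordinary differential equations. They are therefore smooth maps
of $H^n$. They and their derivatives are bounded on bounded sets on
which $|rq_0|\le1/2$, uniformly for $r\ge1$ and $0\le\lambda\le L$.
Since $\eta$ vanishes near the ends of ${\cal I}$, integration by parts
and the usual commutator estimate give
\begin{equation}\label{comm}
\big|\langle V,\eta(B/N)A\,\partial_\tau V\rangle_{H^n}\big|
\le C\,\|B/N\|\,\|(V_1,V_2)\|^2 .
\end{equation}
No condition on the sign of $B$ is needed.

With these bounds, the standard iteration for symmetric hyperbolic
systems~\cite{taylor} applies, with $r$ as the evolution variable. It
gives a unique local solution, which continues as long as its $H^2$
norm is bounded and $|rq_0|$ stays below $1/2$. The solution stays
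smooth. Indeed, for $n\ge3$ the Leibniz rule gives an energy inequality
that is linear in the $H^n$ norm, with coefficients depending on the
$H^{n-1}$ norm. By uniqueness $U=0$ near $r=1$, where
$s_0=\theta_0=0$.

For $r\ge2$ and $\lambda=0$, the quantities $\vartheta$ and $X$ are of
second order in $U$. Also $4p(k-h)=3z+2m\Theta+4p\vartheta$. The
derivative of $F$ at $\lambda=0$, $U=0$ is therefore $-M$, where
\begin{equation}
MU=(0,\;2U_2,\;2U_3,\;0,\;3U_5+2mU_1).
\end{equation}
Put $V=U-\bar U$, and assume that $\|V\|\le\epsilon^{1/2}$ on an
interval starting at $r=1$. Then $rq_0=O(\epsilon^{1/2})$ there. For
$r\ge2$ we have $F(r,\lambda,0)=0$ and $\bar U=O(r^{-3})$, so Taylor's
theorem gives
\begin{align}
\|F(r,\lambda,U)-F(r,0,U)\|&\le C\lambda\,(r^{-3}+\|V\|),\\
\|F(r,0,U)-F(r,0,\bar U)+MV\|&\le C(r^{-3}+\|V\|)\,\|V\| .
\end{align}
For $1\le r\le2$ the same bounds hold by Lipschitz continuity. Since
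$\lambda\|\partial_\tau\bar U\|\le C\epsilon r^{-2}$, we obtain
\begin{equation}
r\partial_rV=\lambda\eta\frac BNA\,\partial_\tau V-MV+f,\qquad
\|f\|\le C(r^{-3}+\lambda+\epsilon^{1/2})\|V\|+C\epsilon r^{-2}.
\end{equation}
Let $E_1$ be the norm of the first four components of $V$, and $E_2$
that of the fifth. By \eqref{comm}, in the sense of upper derivatives,
\begin{equation}
r\partial_rE_1\le C\lambda E_1+\|f\|,\qquad
r\partial_rE_2\le-3E_2+2|m|E_1+\|f\| .
\end{equation}
Put ${\cal E}=\max\big(E_1,\,3E_2/(2|m|)\big)$, which is equivalent to
$\|V\|$. Whenever the second entry attains the maximum,
$-3E_2+2|m|E_1\le0$. Hence
\begin{equation}
r\partial_r{\cal E}\le C(r^{-3}+\lambda+\epsilon^{1/2}){\cal E}
+C\epsilon r^{-2},\qquad {\cal E}(1)=0 .
\end{equation}
The integral of $(r^{-3}+\lambda+\epsilon^{1/2})/r$ over
$[1,L/\epsilon]$ is at most
$\frac13+L+\epsilon^{1/2}\ln(L/\epsilon)$, which is bounded as
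$\epsilon\to0$. Gronwall's inequality gives $\|V\|\le C\epsilon$. For
small $\epsilon$ this improves the assumed bound. So the solution
exists up to $r=L/\epsilon$, and the first estimate in \eqref{estimate}
holds.

The second estimate follows for $l=0$ from $\bar U=O(r^{-3})$. The
right side of \eqref{system} is a smooth map from $H^{n+1}$ to $H^n$.
For $r\ge2$ it depends only on $\lambda$ and $U$, and it vanishes at
$U=0$. Applying $r\partial_r$ repeatedly, with
$r\partial_r\lambda=\lambda$, gives the estimate for all $l$.

\end{document}
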